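\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=2.4cm,outer=2.4cm,bottom=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\MDeg}{MDeg}
\DeclareMathOperator{\MSupp}{MSupp}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
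\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Prime ideals with bounded multidegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an irreducible subvariety of a product of $p$ projective spaces, and let $D$ be its largest multidegree.
We prove that $X$ is the birational image, under $p$ linear projections, of a projective variety whose degree is bounded in terms of $p$ and $D$ alone, and that $X$ has codimension less than $5pD$ in a multiview variety.
When the support of the multidegrees is wide enough, the projective variety can be taken of degree exactly $D$.
We then determine how far Brion's theorem on multiplicity-free varieties extends.
In characteristic zero, the regularity of $\NN^p$-graded primes is bounded in terms of the largest multidegree if and only if $p\le 3$.
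\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The degree of a projective variety puts strong limits on its shape.
By an inequality that goes back to del Pezzo, a variety of degree $D$ has codimension at most $D-1$ in its linear span \cite{EH}.
By a theorem of Caviglia--Chardin--McCullough--Peeva--Varbaro \cite{CCMPV}, which rests on the solution of Stillman's problem \cite{AH}, its regularity and Cohen--Macaulay defect are bounded in terms of $D$ alone.
This paper treats the corresponding questions in a product of projective spaces, where the degree is replaced by the multidegrees.

Much recent work describes the restrictions that irreducibility imposes on multidegrees (see, e.g., \cite{BH,CCLMZ,HHMWW,Huh}).
We ask instead what the multidegrees say about the variety.
Following Caminata--Cid-Ruiz--Conca \cite{CCC}, we measure a variety $X$ by its largest multidegree $\MDeg(X)$.
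The classical results do not apply to this invariant.
For instance, the diagonal of $\PP^n\times\PP^n$ has $\MDeg=1$, while its affine cone has codimension $n$ and degree $n+1$.
The case $\MDeg(X)=1$ is the subject of Brion's theorem \cite{Brion} (see also \cite{CCC,Larson}).
For $p\ge2$ factors, we know of no earlier structure theorem under an arbitrary bound on $\MDeg(X)$.

We describe the geometric results first and the consequences for syzygies second.

\subsection{Linear models}

Let $\kk$ be an algebraically closed field and $X\subset\PP=\PP^{m_1}\times\cdots\times\PP^{m_p}$ be a variety, that is, an integral closed subscheme.
A \emph{linear model} of $X$ is a variety $Z\subset\PP^N$ together with rational maps $\pi_i:\PP^N\dashrightarrow\PP^{m_i}$, given by linear forms and defined at the generic point of $Z$, such that $X$ is the closure of the image of $Z$ under $\pi=(\pi_1,\ldots,\pi_p)$.
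The model is \emph{birational} if $Z\dashrightarrow X$ is.
The varieties that have $Z=\PP^N$ as a linear model are the \emph{multiview varieties}.
They are multiplicity-free, and they play the role of linear spaces (see \cite{AST,Li,CDG}).

Every linear model satisfies $\MDeg(X)\le\deg(Z)$ (Lemma~\ref{lem:easy}).
Our main theorem says that this is the only way in which bounded multidegrees arise.

\begin{headthm}[Theorem~\ref{thm:main}]\label{A}
Let $X\subset\PP$ be a variety and $D=\MDeg(X)$.
\begin{enumerate}
\item[(i)] $X$ has a birational linear model $Z\subset\PP^N$ with
$$\codim(Z)\;\le\;4(p-1)D+p(D-1).$$
In particular, $X$ has codimension less than $5pD$ in a multiview variety.
\item[(ii)] $X$ has a birational linear model with $\deg(Z)\le(4p^p)^{p-1}D^p$.
\end{enumerate}
\end{headthm}

Neither bound depends on $\dim(X)$, on the $m_i$, or on $\kk$.
For $p=1$, part (i) is del Pezzo's inequality.
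We do not know whether the exponent of $D$ in part (ii) can be lowered.

Theorem~\ref{A} follows from an exact result.
For $b\in\NN^p$ with $|b|\le\dim(X)$, let
$$\Delta(b)=\{n\in\NN^p\mid n\ge b,\ |n|=\dim(X)\},$$
which we call a \emph{simplex of size} $\dim(X)-|b|$.
The \emph{width} of $X$ is the largest size of a simplex on which all multidegrees of $X$ are positive.
For $p=2$, it is one less than the number of nonzero multidegrees.

\begin{headthm}[Theorem~\ref{thm:wide}, Corollary~\ref{cor:ci}]\label{B}
Let $D=\MDeg(X)$.
If $X$ has width at least $4D$, then it has a birational linear model $Z$ of degree exactly $D$.
If moreover $X$ is smooth and its width is large enough in terms of $D$, then $Z$ is a complete intersection.
\end{headthm}

A familiar instance is the Cremona transformation $(x_0:x)\mapsto(q(x):x_0x)$, with $q$ a nondegenerate quadratic form.
Its graph has multidegrees $1,2,\ldots,2,1$, and it is the image of the quadric $x_0y_0=q(x)$ under two stereographic projections.
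The threshold $4D$ does not depend on $p$, and it cannot be replaced by $(D-1)/2$ (Example~\ref{ex:elliptic}).
The last assertion of Theorem~\ref{B} extends the bounded degree case of Hartshorne's conjecture \cite{BV,ESS} to products of projective spaces.

The proof starts from the observation that a long log-concave sequence of small positive integers is constant in the middle.
This puts us in an equality case of the Khovanskii--Teissier inequalities.
Such equality cases have been explained by degenerate divisors, up to numerical equivalence, by Shenfeld--van Handel \cite{SvH} for polytopes and by Hu--Xiao \cite{HX} for varieties.
We need linear equivalence instead.
We obtain it on a generic linear section by counting linear forms, and we lift it to $X$ by a Lefschetz type theorem in the spirit of Weil's equivalence criteria \cite{Weil}.
To pass from Theorem~\ref{B} to Theorem~\ref{A}, we group the factors of $\PP$ by means of the Dilworth truncation of a polymatroid \cite{Narayanan,Schrijver}.

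\subsection{Syzygies}

Let $P$ be a homogeneous prime ideal in a positively $\NN^p$-graded polynomial ring over $\kk$.
Write $\MDeg(P)$ for the largest coefficient of its multidegree polynomial, and set
$$\reg(P)=\max\{|a|-i\mid\Tor_i(P,\kk)_a\ne0\}.$$
If $\MDeg(P)=1$, then $P$ is Cohen--Macaulay and $\reg(P)\le p$ \cite{Brion,CDG,CCC}.
If $p=1$, then the regularity and the Cohen--Macaulay defect are bounded in terms of $\MDeg(P)$ \cite{CCMPV} (see also \cite{CLM}), although not polynomially \cite{MP}.
The next theorem says when these two results have a common generalization.

\begin{headthm}[Theorem~\ref{thm:reg}, Propositions~\ref{prop:depth} and~\ref{prop:four}]\label{C}
The following statements hold:
\begin{enumerate}
\item[(i)] If $p\le3$ and $\kk$ has characteristic zero, then $\reg(P)$ is bounded in terms of $\MDeg(P)$ alone.
\item[(ii)] If $p\ge4$, there are standard $\NN^p$-graded primes with $\MDeg(P)\le2$ that have minimal generators of arbitrarily large degree.
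\item[(iii)] If $p\ge2$, there are standard $\NN^p$-graded primes with $\MDeg(P)=2$ and arbitrarily large Cohen--Macaulay defect.
\end{enumerate}
\end{headthm}

Theorem~\ref{A} explains the jump between three and four.
It reduces the study of $P$ to that of a prime of bounded degree and a configuration of $p$ linear subspaces, and such configurations are of finite representation type exactly when $p\le3$ \cite{Gabriel}.
The bound in part (i) is not explicit, and we leave the cases $p=2,3$ open in positive characteristic.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes the notation and collects known results.
Section~\ref{sec:lefschetz} contains the Lefschetz type theorem.
Theorem~\ref{B} is proved in Section~\ref{sec:wide} and Theorem~\ref{A} in Section~\ref{sec:main}.
Section~\ref{sec:reg} proves the regularity bound of Theorem~\ref{C}, and Section~\ref{sec:examples} gives the examples for its other two parts.

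\section{Preliminaries}\label{sec:prelim}

We write $[p]=\{1,\ldots,p\}$ and $\ee_1,\ldots,\ee_p$ for the standard basis of $\ZZ^p$.
For $n\in\ZZ^p$ and $I\subset[p]$, we set $n(I)=\sum_{i\in I}n_i$ and $|n|=n([p])$.

\begin{setup}\label{setup}
Let $\kk$ be algebraically closed and $S$ be the standard $\NN^p$-graded coordinate ring of $\PP=\PP^{m_1}\times\cdots\times\PP^{m_p}$.
Let $X\subset\PP$ be a variety of dimension $d$ with prime ideal $P$, and set $R=S/P$.
Let $L_i=\OO_X(\ee_i)$ and $V_i=R_{\ee_i}\subset H^0(X,L_i)$.
For $n\in\NN^p$ with $|n|=d$, the multidegree of type $n$ is the intersection number
$$d_n=(L^n\cdot X)=(L_1^{n_1}\cdots L_p^{n_p}\cdot X).$$
Let $\MSupp(X)=\{n\mid d_n>0\}$, and fix an integer $D\ge\MDeg(X)=\max_nd_n$.
For $I\subset[p]$, let $\Pi_I$ be the projection to the factors indexed by $I$, and set $r(I)=\dim\Pi_I(X)$.
\end{setup}

The $d_n$ are the coefficients of the multidegree polynomial of $R$ (see \cite[\S2]{CCC}), so $\MDeg(P)=\MDeg(X)$.
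We use the following known results.

\begin{theorem}\label{thm:known}
Assume Setup~\ref{setup}.
\begin{enumerate}
\item[(i)] The function $r$ is monotone and submodular, and $d_n>0$ if and only if $n(I)\le r(I)$ for all $I\subset[p]$ \cite[Theorem A, Proposition 5.1]{CCLMZ}.
\item[(ii)] For $m\in\NN^p$ with $|m|=d-2$, the symmetric form $(M,M')\mapsto(M\cdot M'\cdot L^m\cdot X)$ on the real span of the $L_i$ has at most one positive eigenvalue \cite[Theorem 4.6]{BH}.
In particular, $d_n$ is log-concave in each direction $\ee_i-\ee_j$.
\item[(iii)] $\MDeg(\Pi_I(X))\le\MDeg(X)$ for all nonempty $I\subset[p]$ \cite[Theorem C]{CCC}.
\item[(iv)] A variety $Z\subset\PP^N$ spans a linear space of dimension at most $\dim(Z)+\deg(Z)-1$ \cite{EH}.
\item[(v)] The intersection of a variety $Z\subset\PP^N$ with a linear space of codimension less than $\dim(Z)$ is connected \cite[Th\'eor\`eme 7.1]{Jouanolou}.
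\end{enumerate}
\end{theorem}

\subsection{Linear models}

We begin with the easy converse of Theorem~\ref{A}.

\begin{lemma}\label{lem:easy}
If $Z$ is a linear model of $X$, then $\MDeg(X)\le\deg(Z)$.
\end{lemma}
\begin{proof}
Let $\Gamma\subset Z\times X$ be the closure of the graph of $\pi$, let $H$ be the pullback of $\OO_Z(1)$, and set $f=\dim(Z)-d$.
The linear forms defining $\pi_i$ give a nonzero map $L_i\to H$ on $\Gamma$, so $H-L_i$ is effective.
Since $H$ and the $L_i$ are nef, replacing one factor at a time gives
$$\deg(Z)=(H^{d+f}\cdot\Gamma)\ge(L^n\cdot H^f\cdot\Gamma).$$
The right side is $d_n$ times the degree of $H$ on the generic fiber of $\Gamma\to X$, and this degree is a positive integer.
\end{proof}

\begin{remark}\label{rem:algebraic}
Let $A$ be the homogeneous coordinate ring of a linear model $Z$.
The maps $\pi_i$ identify each $V_i$ with a subspace of $A_1$.
A multihomogeneous form vanishes on $X$ if and only if its pullback vanishes on $Z$.
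Hence $R\cong\kk[V_1t_1,\ldots,V_pt_p]\subset A[t_1,\ldots,t_p]$.
\end{remark}

When $A$ is a polynomial ring, the graded pieces of this algebra are described by a result of Conca and Herzog.

\begin{theorem}[{\cite[Lemma 3.2]{CH}}]\label{thm:CH}
Let $V_1,\ldots,V_p$ be subspaces of a vector space $W$, and let $\mathfrak p_J\subset\Sym(W)$ be the ideal generated by $V_J=\sum_{i\in J}V_i$.
For $a\in\NN^p$, the product $V^a=V_1^{a_1}\cdots V_p^{a_p}$ consists of the forms of degree $|a|$ that lie in $\mathfrak p_J^{a(J)}$ for all nonempty $J\subset[p]$.
\end{theorem}

\subsection{Generic sections}

As in \cite[\S4]{CCC}, we cut with generic forms over a purely transcendental extension of $\kk$.

\begin{notation}\label{not:generic}
Write $c\in\NN^p$ as $c=\ee_{i_1}+\cdots+\ee_{i_t}$.
Let $F$ be the function field of the affine space $V_{i_1}\times\cdots\times V_{i_t}$, and let $\ell_j\in V_{i_j}\otimes F$ be the components of its generic point.
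The \emph{generic section of type $c$} is the zero scheme $X_c\subset X_F$ of $\ell_1,\ldots,\ell_t$.
\end{notation}

\begin{remark}\label{rem:generic}
Since $V_i$ generates $L_i$, the incidence variety in $X\times V_{i_1}\times\cdots\times V_{i_t}$ is a vector bundle over $X$, and $X_c$ is its generic fiber over $V_{i_1}\times\cdots\times V_{i_t}$.
So $X_c$ is integral or empty, and $X_c\to X$ is flat.
The same holds for the partial sections, so $\ell_1,\ldots,\ell_t$ is a regular sequence along $X_c$.
Therefore $(L^a\cdot X_c)=d_{c+a}$ whenever $|c+a|=d$, with degrees taken over $F$.
In particular, if $\Delta(c)\subset\MSupp(X)$ has size $h$, then $\dim(X_c)=h$ and each projection $X_c\to\PP^{m_i}_F$ has image of dimension $h$.
\end{remark}

\section{A Lefschetz theorem for generic sections}\label{sec:lefschetz}

In this section we lift trivializations of line bundles from a generic section to $X$.
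Setup~\ref{setup} is in force throughout.

\begin{theorem}\label{thm:lefschetz}
Suppose that $\Delta(c)\subset\MSupp(X)$ has size at least $D+1$.
Let $M$ be a line bundle on $X$ whose pullback to $X_c$ is trivial.
Then $M$ is trivial on an open subset of $X$ that contains the image of $X_c$.
\end{theorem}

We first show that a bound on the multidegrees excludes inseparability.

\begin{lemma}\label{lem:integral}
If $\Delta(c)\subset\MSupp(X)$ has size $h\ge D$, then $X_c$ is geometrically integral.
\end{lemma}
\begin{proof}
We add one form at a time.
Suppose that $c'+\ee_i\le c$ and that $X_{c'}$ is geometrically integral.
Let $Y$ be its base change to an algebraic closure, and let $\varphi$ be the projection of $Y$ to the $i$-th factor.
For $n=c+h\ee_i$ we have $(L^{n-c'}\cdot Y)=d_n>0$, and $L_i$ occurs in $L^{n-c'}$ at least $h+1\ge2$ times.
So $\dim\varphi(Y)\ge2$, and $X_{c'+\ee_i}$ is geometrically irreducible by Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}.

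We claim that the differential of $\varphi$ is nonzero.
Otherwise the characteristic is a prime $q$, and the ratios of the coordinates of $\varphi$ are $q$-th powers of rational functions on $Y$.
On the closure of the graph of the map given by their $q$-th roots, $L_i$ is the $q$-th power of a line bundle.
Then $q^{h+1}$ divides $d_n$, which contradicts $0<d_n\le D<2^{h+1}$.

Hence some member of $V_i$ cuts $Y$ transversally at some smooth point.
Smoothness is an open condition on the irreducible incidence variety, so $X_{c'+\ee_i}$ is generically smooth over its ground field.
As it is integral, it is geometrically reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz}]
By Lemma~\ref{lem:integral}, $X_c$ and all the $X_{c+\ee_i}$ are geometrically integral.
For $m\le3$, let $X_c^m$ be the $m$-fold product of $X_c$ over $F$; it is integral.
We first describe its function field.

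Let $O\subset X^m$ be the open set of $m$-tuples that impose independent conditions on every $V_i$.
Each projection of $X_c$ has image of dimension at least two, so the generic point of $X_c^m$ lies over $O$.
Over $O$, the incidence variety in $X^m\times V_{i_1}\times\cdots\times V_{i_t}$ is a vector bundle, and its generic fiber over $V_{i_1}\times\cdots\times V_{i_t}$ is a nonempty open subset of $X_c^m$.
Thus the function field of $X_c^m$ is the function field of the affine space $K_1\times\cdots\times K_t$ over $\kk(X^m)$, where $K_j\subset V_{i_j}\otimes\kk(X^m)$ is the space of forms vanishing at the $m$ generic points.
The same description holds for $X_{c+\ee_i}^2$.

Fix a nonzero rational section $s$ of $M$ on $X$.
A trivialization of $M$ on $X_c$ has the form $gs$, where $g=g(x,\ell)$ is a rational function on $X_c$ and $\ell=(\ell_1,\ldots,\ell_t)$.
Consider the rational function
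$$\rho(x,y,\ell)=g(x,\ell)/g(y,\ell)$$
on $X_c^2$.
We claim that it does not depend on $\ell$.

Fix $j$, and let $\ell'$ be obtained from $\ell$ by replacing $\ell_j$ with a new generic element $\ell_j'$ of $V_{i_j}$.
Both $g(x,\ell)s$ and $g(x,\ell')s$ trivialize $M$ on the section $X_{c+\ee_{i_j}}$ cut out by $\ell$ and $\ell_j'$.
This section is projective and geometrically integral, so the ratio of the two trivializations lies in its ground field.
It follows that $\rho(x,y,\ell)=\rho(x,y,\ell')$ on $X_{c+\ee_{i_j}}^2$.
By the description of the function fields, this says that $\rho$, as a function on $K_1\times\cdots\times K_t$, does not depend on the $j$-th factor.
As $j$ was arbitrary, $\rho\in\kk(X^2)$.

The identity $\rho(x,y)\rho(y,z)=\rho(x,z)$ holds on $X_c^3$, and hence in the subfield $\kk(X^3)$.
Specializing $z$ to a general closed point $z_0$, we get $\rho(x,y)=\gamma(x)/\gamma(y)$ with $\gamma=\rho(-,z_0)\in\kk(X)^\times$.
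So the two pullbacks of $g/\gamma$ to $X_c^2$ agree, which means that $g/\gamma\in F$.
Therefore the rational section $\gamma s$ of $M$ on $X$ pulls back to a trivialization on $X_c$.

Finally, let $\xi\in X_c$ lie over $x\in X$.
The map $\OO_{X,x}\to\OO_{X_c,\xi}$ is faithfully flat, so a rational function on $X$ that is a unit at $\xi$ is a unit at $x$.
Hence $\gamma s$ generates $M$ at $x$.
\end{proof}

\section{Varieties of large width}\label{sec:wide}

We now prove Theorem~\ref{B}, in a more precise form that is needed in the next section.

\begin{theorem}\label{thm:wide}
Assume Setup~\ref{setup}, and suppose that $\Delta(b)\subset\MSupp(X)$ has size $\lambda\ge4D$.
Then there are a birational linear model $Z\subset\PP^N$ that spans $\PP^N$, open subsets $Z^\circ\subset Z$ and $X^\circ\subset X$, and a vector $c\ge b$ with $|c|<|b|+3D$, such that:
\begin{enumerate}
\item[(i)] $\pi$ restricts to an isomorphism $Z^\circ\to X^\circ$, under which $\OO_Z(1)\cong L_i$ for all $i$.
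\item[(ii)] If $\Lambda\subset\PP^N_F$ is the linear space cut out by the pullbacks of the generic forms of type $c$, then $Z_F\cap\Lambda\subset Z^\circ_F$.
\item[(iii)] $\deg(Z)=\MDeg(X)$.
\end{enumerate}
\end{theorem}

The proof needs two lemmas, in which we keep the hypotheses of the theorem.
The first one is purely numerical.

\begin{lemma}\label{lem:flat}
There is $c'\ge b$ with $|c'|<|b|+2D$ such that $d_n$ is constant on $\Delta(c')$.
\end{lemma}
\begin{proof}
For $a\in\NN^p$ with $a_1=0$ and $|a|\le\lambda$, set $f(a)=d_{b+a+(\lambda-|a|)\ee_1}$.
This is an integer between $1$ and $D$.
The indices $j,l$ range over $\{2,\ldots,p\}$.
We have
\begin{equation}\label{eq:monotone}
f(a+\ee_j)\ge f(a)\qquad\text{whenever }|a|\le\lambda-D.
\end{equation}
Indeed, otherwise the log-concave sequence $f(a),f(a+\ee_j),\ldots,f(a+D\ee_j)$ would be strictly decreasing, and its last term would not be positive.

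Call $a$ \emph{stationary} if $f(a+\ee_j)=f(a)$ for all $j$.
Start at $a=0$, and replace $a$ by $a+\ee_j$ as long as this increases $f$ for some $j$.
The process stops after at most $D-1$ steps.
By \eqref{eq:monotone}, it stops at a stationary vector $a^0$.

Suppose that $a$ is stationary and $|a|<\lambda-D$.
Let $\langle-,-\rangle$ be the form of Theorem~\ref{thm:known}(ii) for $m=b+a+(\lambda-|a|-2)\ee_1$, and set $M_j=L_j-L_1$.
Then $\langle L_1,L_1\rangle=f(a)>0$ and $\langle L_1,M_j\rangle=0$, so the form is negative semidefinite on the span of the $M_j$.
On the other hand, \eqref{eq:monotone} gives
$$\langle M_j,M_l\rangle=f(a+\ee_j+\ee_l)-f(a+\ee_j)\ge0.$$
Evaluating the form on $\sum_jM_j$ shows that all these numbers vanish.
So every $a+\ee_j$ is stationary.

By induction, $f$ is constant on $\{a\ge a^0\mid|a|\le\lambda-D\}$.
We may take $c'=b+a^0+D\ee_1$.
\end{proof}

The second lemma turns numerical equality into an isomorphism.

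\begin{lemma}\label{lem:trivial}
Let $c=c'+D\ee_1$.
Then $L_j\cong L_1$ on $X_c$ for all $j$.
\end{lemma}
\begin{proof}
Let $h\ge2D+1$ be the size of $\Delta(c')$.
For $0\le t\le D$, let $Y_t=X_{c'+t\ee_1}$, with ground field $F_t$.
These schemes are geometrically integral by Lemma~\ref{lem:integral}.
Let $v_t$ be the rank of the map $V_j\otimes F_t\to H^0(Y_t,L_j)$.

The $j$-th projection of $Y_0$ has dimension $h$, so $v_0\ge h+1$.
The $j$-th projection of $Y_D$ has dimension $h-D$ and degree at most $(L_j^{h-D}\cdot Y_D)\le D$.
So Theorem~\ref{thm:known}(iv), applied over an algebraic closure of $F_D$, gives $v_D\le h$.
Hence $v_{t+1}<v_t$ for some $t<D$.

This means that a nonzero section of $L_j$ on $Y_t\otimes F_{t+1}$ vanishes on $Y_{t+1}$, which is the zero scheme of a section of $L_1$.
Dividing, we get a nonzero section of $L_j\otimes L_1^{-1}$ on $Y_t\otimes F_{t+1}$, and so there is one on $Y_t$.
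By Lemma~\ref{lem:flat}, its zero divisor has degree zero with respect to the ample class $L_1+\cdots+L_p$.
The divisor is therefore empty.
Thus $L_j\cong L_1$ on $Y_t$, and hence on $Y_D=X_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
Take $c$ from Lemma~\ref{lem:trivial}.
Then $|c|<|b|+3D$, so $\Delta(c)$ has size $h\ge D+1$.
By Theorem~\ref{thm:lefschetz}, there is an open set $X^\circ\subset X$ that contains the image of $X_c$ and on which $L_j\cong L_1$ for all $j$.
We fix such isomorphisms and set
$$W=V_1+\cdots+V_p\subset H^0(X^\circ,L_1).$$
Each $V_j$ generates $L_1$ on $X^\circ$.
So $W$ defines a morphism $\psi:X^\circ\to\PP^N$, and the inclusions $V_j\subset W$ define maps $\pi_j$ that are regular along the image of $\psi$.
The composite $\pi\circ\psi$ is the inclusion of $X^\circ$ in $\PP$.

Let $Z$ be the closure of $\psi(X^\circ)$, and let $Z^\circ\subset Z$ be the open set where $\pi$ is regular and takes values in $X^\circ$.
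Then $\psi\circ\pi$ is the identity on a dense subset of $Z^\circ$, and hence on $Z^\circ$.
This proves (i).

The scheme $Z^\circ_F\cap\Lambda$ is isomorphic to $X_c$, which is nonempty and projective.
It is therefore open and closed in $Z_F\cap\Lambda$.
Since $\Lambda$ has codimension at most $|c|<d$, Theorem~\ref{thm:known}(v) shows that $Z_F\cap\Lambda$ is connected.
This proves (ii).

By (i) and (ii), the $|c|$ equations of $\Lambda$ form a regular sequence on $Z_F$ along their zero scheme, and this zero scheme is $X_c$.
Hence $\deg(Z)=(L_1^h\cdot X_c)=d_{c+h\ee_1}\le\MDeg(X)$.
The opposite inequality is Lemma~\ref{lem:easy}.
\end{proof}

\begin{corollary}\label{cor:ci}
For each $D$ there is an integer $\lambda(D)$ with the following property.
If $X$ is smooth, $\MDeg(X)=D$, and $X$ has width at least $\lambda(D)$, then the model $Z$ of Theorem~\ref{thm:wide} is a complete intersection.
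\end{corollary}
\begin{proof}
Let $\lambda\ge4D$ be the width of $X$.
By (i) and (ii) of Theorem~\ref{thm:wide}, the singular locus of $Z_F$ misses $\Lambda$.
So it has dimension less than $|c|$, and its codimension in $Z$ exceeds $\lambda-3D$.
Moreover, $Z$ has degree $D$ and codimension less than $D$.
Erman--Sam--Snowden \cite[Theorem 1.1]{ESS} proved that a projective variety is a complete intersection as soon as the codimension of its singular locus is large enough in terms of its degree and codimension.
\end{proof}

The following example shows that the threshold in Theorem~\ref{thm:wide} has the right order of growth.

\begin{example}\label{ex:elliptic}
Let $\mathcal E$ be a stable vector bundle of rank $h\ge2$ and degree $D=2h+1$ on an elliptic curve, and let $X=\PP(\mathcal E)$.
Let $L_1=\OO(1)$, and let $L_2$ be its twist by the pullback of a nontrivial line bundle of degree zero.
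Both are very ample, because $\mathcal E$ has slope greater than two.
They embed $X$ in a product of two projective spaces with all multidegrees equal to $D$, so the width is $h=(D-1)/2$.

Suppose that $X$ has a birational linear model of degree $D$.
In the notation of Lemma~\ref{lem:easy}, the effective divisor $E_i=H-L_i$ on $\Gamma$ satisfies
$$0=H^h-L_i^h=\sum_{k=0}^{h-1}E_i\cdot H^k\cdot L_i^{h-1-k}.$$
Every term is nonnegative and $H+L_i$ is ample on $\Gamma$, so $E_i=0$.
Thus $L_1\cong L_2$ on $\Gamma$, and hence on the smooth variety $X$.
This is a contradiction.
\end{example}

\section{Linear models of arbitrary varieties}\label{sec:main}

We now remove the hypothesis on the width.

\begin{theorem}\label{thm:main}
Assume Setup~\ref{setup}.
\begin{enumerate}
\item[(i)] $X$ has a birational linear model of codimension at most $4(p-1)D+p(D-1)$.
\item[(ii)] $X$ has a birational linear model of degree at most $(4p^p)^{p-1}D^p$.
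\end{enumerate}
\end{theorem}

The closure of $\pi(\PP^N)$ is a multiview variety of dimension at most $N$ that contains $X$.
So part (i) also gives the second sentence of Theorem~\ref{A}(i).

For $\lambda\in\NN$, we call a partition $[p]=I_1\sqcup\cdots\sqcup I_s$ into nonempty sets \emph{$\lambda$-optimal} if it minimizes $\sum_\alpha(r(I_\alpha)-\lambda)$.
The \emph{excess} of a partition is $\kappa=\sum_\alpha r(I_\alpha)-d\ge0$.
The next lemma is a translation of standard facts on Dilworth truncations (see \cite{Narayanan} and \cite[Chapter 48]{Schrijver}).

\begin{lemma}\label{lem:partition}
Let $I_1,\ldots,I_s$ be a $\lambda$-optimal partition with excess $\kappa$.
\begin{enumerate}
\item[(i)] $\kappa\le(s-1)\lambda$.
\item[(ii)] If $|I_\alpha|\ge2$, then $\MSupp(\Pi_{I_\alpha}(X))$ contains a simplex of size $\lambda$.
\item[(iii)] Let $\lambda'>\lambda$, and consider a $\lambda'$-optimal partition with $s'$ parts and excess $\kappa'$.
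Then $s'\ge s$, and $\kappa'=\kappa$ if $s'=s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Compare with the partition that has one part.

(ii) Set $I=I_\alpha$.
By optimality, every partition $J_1,\ldots,J_k$ of $I$ satisfies
\begin{equation}\label{eq:optimal}
r(I)-\lambda\le\sum_{\beta=1}^k(r(J_\beta)-\lambda).
\end{equation}
The partition into $\{i\}$ and $I\setminus\{i\}$ shows that $r(\{i\})\ge\lambda$ for all $i\in I$.
So $b=0$ satisfies the inequalities $b(J)\le r(J)-\lambda$ for all nonempty $J\subset I$.
Choose a solution $b\in\NN^I$ of these inequalities with $|b|$ maximal, and call $J$ \emph{tight} if equality holds.

By maximality, every $i\in I$ lies in a tight set.
By submodularity, the union of two tight sets that intersect is tight.
Hence the maximal tight sets partition $I$, and \eqref{eq:optimal} gives $|b|=r(I)-\lambda$.
For $a\in\NN^I$ with $|a|=\lambda$, we have $(b+a)(J)\le r(J)$ for all $J\subset I$.
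Now apply Theorem~\ref{thm:known}(i) to $\Pi_I(X)$.

(iii) The two optimality conditions give $(s'-s)\lambda\le\kappa'-\kappa\le(s'-s)\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $p\ge2$.
We first construct a model from any $\mu$-optimal partition $I_1,\ldots,I_s$ with $\mu\ge4D$, and then choose $\mu$.
Let $\kappa$ be the excess of the partition.

Set $X^\alpha=\Pi_{I_\alpha}(X)$.
By Theorem~\ref{thm:known}(iii), $\MDeg(X^\alpha)\le D$.
If $|I_\alpha|\ge2$, then Lemma~\ref{lem:partition}(ii) allows us to apply Theorem~\ref{thm:wide} to $X^\alpha$.
We get a birational linear model $Z_\alpha\subset\PP^{N_\alpha}$ of degree at most $D$, an open set $Z_\alpha^\circ$, and a vector $c_\alpha\in\NN^{I_\alpha}$ with
\begin{equation}\label{eq:calpha}
|c_\alpha|<r(I_\alpha)-\mu+3D.
\end{equation}
If $|I_\alpha|=1$, we take $Z_\alpha=Z_\alpha^\circ=X^\alpha$, embedded in its linear span $\PP^{N_\alpha}$, and $c_\alpha=0$.
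In both cases $N_\alpha\le r(I_\alpha)+D-1$, by Theorem~\ref{thm:known}(iv).

We identify $\prod_\alpha Z_\alpha^\circ$ with an open subset of $\prod_\alpha X^\alpha$.
It meets $X$, because $X$ dominates every $X^\alpha$.
Let $Y\subset\prod_\alpha\PP^{N_\alpha}$ be the closure of $X\cap\prod_\alpha Z_\alpha^\circ$.
Then $Y$ is birational to $X$.

The multihomogeneous coordinate ring of $Y$, graded by total degree, defines a projective variety $\widehat Y$ of dimension $d+s-1$.
Its codimension is $\sum_\alpha N_\alpha-d$, and its degree is the sum of the multidegrees of $Y$.
It is a linear model of $X$, and the closure of a general fiber of $\widehat Y\dashrightarrow Y$ is a linear space of dimension $s-1$.
Hence the intersection of $\widehat Y$ with $s-1$ general hyperplanes has a unique component $Z$ that dominates $Y$, and $Z\dashrightarrow Y$ is birational.
We view $Z$ inside the intersection of these hyperplanes.
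It is a birational linear model of $X$, and
\begin{equation}\label{eq:bounds}
\codim(Z)\le\kappa+s(D-1),\qquad\deg(Z)\le\sum_m\deg^m(Y),
\end{equation}
where $\deg^m(Y)$ is the multidegree of $Y$ of type $m\in\NN^s$.

(i) Take $\mu=4D$, and combine \eqref{eq:bounds} with Lemma~\ref{lem:partition}(i).

(ii) Choose an optimal partition for each of the $p+1$ values $4D,4pD,\ldots,4p^pD$.
By Lemma~\ref{lem:partition}(iii), two consecutive ones have the same number of parts and the same excess.
Call the corresponding values $\lambda$ and $\mu=p\lambda$, and use the $\mu$-optimal partition.
Then
$$\kappa\le(p-1)\lambda\qquad\text{and}\qquad4D\le\lambda\le4p^{p-1}D.$$

Suppose that $\deg^m(Y)>0$.
Then $m_\alpha\le\dim(Z_\alpha)=r(I_\alpha)$ for all $\alpha$, and the differences $r(I_\alpha)-m_\alpha$ add up to $\kappa$.
So there are at most $(\kappa+1)^{s-1}\le(4p^pD)^{p-1}$ such vectors $m$.
It remains to show that $\deg^m(Y)\le D$.

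We have $m_\alpha\ge r(I_\alpha)-(p-1)\lambda$, so \eqref{eq:calpha} gives $m_\alpha\ge|c_\alpha|$ for all $\alpha$.
Let $c=\sum_\alpha c_\alpha\in\NN^p$.
The generic forms of type $c$ cut out a linear space $\Lambda_\alpha$ in each $\PP_F^{N_\alpha}$.
By Theorem~\ref{thm:wide}(ii), the intersection $Y_F\cap\prod_\alpha\Lambda_\alpha$ lies over $\prod_\alpha Z^\circ_\alpha$, where $Y$ and $X$ coincide.
So this intersection is $X_c$, and its equations form a regular sequence along it.
Choose $i_\alpha\in I_\alpha$.
By Theorem~\ref{thm:wide}(i), the hyperplane class of $\PP^{N_\alpha}$ restricts to $L_{i_\alpha}$ on $X_c$.
Therefore
$$\deg^m(Y)=\Big(\prod_\alpha L_{i_\alpha}^{\,m_\alpha-|c_\alpha|}\cdot X_c\Big),$$
which is a multidegree of $X$ and is at most $D$.
\end{proof}

\section{Regularity in at most three gradings}\label{sec:reg}

In this section $\kk$ is algebraically closed of characteristic zero.
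Our aim is the following result.

\begin{theorem}\label{thm:reg}
For each $D$ there is a constant $C(D)$ with the following property.
If $p\le3$ and $P$ is a homogeneous prime ideal with $\MDeg(P)\le D$ in a positively $\NN^p$-graded polynomial ring over $\kk$, then $\reg(P)\le C(D)$.
\end{theorem}

We shall write the quotient by $P$ as the ring of invariants of a domain of bounded degree.
Three known results are needed.

\begin{theorem}\label{thm:tools}
The following statements hold:
\begin{enumerate}
\item[(i)] Let $P$ be a homogeneous prime that contains no variable in a positively $\NN^p$-graded polynomial ring.
Replace each variable $x$ by a product of $|\deg(x)|$ new variables of total degree one whose degrees add up to $\deg(x)$.
Then the extension of $P$, called its \emph{standardization}, is a prime with the same codimension, graded Betti numbers and multidegree polynomial \cite[Theorem 7.2]{CCC}.
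\item[(ii)] The regularity and the projective dimension of a homogeneous prime that contains no linear form in a standard graded polynomial ring are bounded in terms of its degree \cite[\S5]{CCMPV}.
\item[(iii)] Let $U\mapsto M(U)$ be a finitely generated module over the twisted commutative algebra $U\mapsto\Sym(U\otimes\kk^m)$.
Then the regularity of $M(\kk^n)$ is bounded independently of $n$ \cite{SS1,SS2}.
\end{enumerate}
\end{theorem}

\subsection{Three subspaces}

Let $W=V_1+V_2+V_3$ be a finite-dimensional vector space spanned by three subspaces.
Fix $\varepsilon_1,\varepsilon_2,\varepsilon_3\in\kk^2$ with sum zero and $\det(\varepsilon_1,\varepsilon_2)=1$.
By the classification of representations of the quiver $D_4$ \cite{Gabriel}, there are decompositions
\begin{equation}\label{eq:D4}
W=(U_0\otimes\kk^2)\oplus\bigoplus_{\emptyset\ne J\subset[3]}U_J,\qquad
V_i=(U_0\otimes\varepsilon_i)\oplus\bigoplus_{J\ni i}U_J.
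\end{equation}

\begin{setup}\label{setup:inv}
Assume \eqref{eq:D4}, and set $B=\Sym(W)$ and $S=\Sym(V_1\oplus V_2\oplus V_3)$.
Let $\sigma_1,\sigma_2,\sigma_3$ be variables and $\xi_1,\xi_2,\xi_3$ be vectors of two variables each.
Set
$$\beta_1=\det(\xi_2,\xi_3),\qquad\beta_2=\det(\xi_3,\xi_1),\qquad\beta_3=\det(\xi_1,\xi_2),$$
so that $\sum_i\beta_i\xi_i=0$.
Let $T=\Sym(W)[\sigma,\xi]$, and let $T'$ be obtained from $T$ by inverting the $\sigma_i$ and the $\beta_i$.
Define $\theta:B[t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}]\to T'$ by $\theta(t_i)=\sigma_i/\beta_i$ and
$$
\begin{array}{ll}
\theta(u\otimes\varepsilon_i)=\beta_i\,(u\otimes\xi_i)&\text{for }u\in U_0,\\[2pt]
\theta(u)=\beta_iu/\sigma_i&\text{for }u\in U_{\{i\}},\\[2pt]
\theta(u)=u\prod_{j\in J}\beta_j&\text{for }u\in U_J\text{ with }|J|\ge2.
\end{array}
$$
\end{setup}

The map $\theta$ is well defined, since $\sum_i\beta_i\xi_i=0$, and it sends each $V_it_i$ into $T$.
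This makes $T$ an $S$-algebra.
Let $O=\kk[\xi][\beta_1^{-1},\beta_2^{-1},\beta_3^{-1}]$.
Since $\beta_1\xi_1$ and $\beta_2\xi_2$ form a basis of $O^2$, the map $\theta$ extends to an isomorphism
\begin{equation}\label{eq:iso}
B[t^{\pm1}]\otimes_\kk O\;\cong\;T'.
\end{equation}

Let $G=\SL_2\times\Gm^3\times\Gm$ act on the left side of \eqref{eq:iso} as follows.
The first two factors act on $O$, by transforming the three vectors $\xi_i$ simultaneously and by rescaling them.
The last factor acts on $B[t^{\pm1}]$, with weight $1$ on $W$ and weight $-1$ on each $t_i$.
We transport this action to $T'$.
The $\sigma_i$ and the elements of $U_J\subset T$ are semi-invariants.
For $u\in U_0$ and $v\in\kk^2$, Cramer's rule gives the identity
$$u\otimes v=\frac{\det(v,\xi_2)}{\beta_1\beta_3}\,\theta(u\otimes\varepsilon_1)+\frac{\det(\xi_1,v)}{\beta_2\beta_3}\,\theta(u\otimes\varepsilon_2)$$
in $T'$.
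Hence $u\otimes\kk^2$ is a $G$-submodule whose type does not depend on $u$.
So $G$ acts on $T$ by linear substitutions of the variables.

\begin{lemma}\label{lem:invariants}
We have $T^G=\theta\big(\kk[V_1t_1,V_2t_2,V_3t_3]\big)$.
That is, $S\to T^G$ is surjective.
\end{lemma}
\begin{proof}
The group $\SL_2\times\Gm^3$ acts transitively on the triples of pairwise independent vectors in $\kk^2$.
So $(T')^G$ is spanned by the elements $\theta(ft^a)$ with $a\in\ZZ^3$ and $f\in B_{|a|}$.
The variables of $T$ are homogeneous for the grading by $a$, so it suffices to decide when one such nonzero element lies in $T$.
This happens exactly when its orders along the six primes $\sigma_i$ and $\beta_i$ are nonnegative.

Let $\{i,j,k\}=[3]$, and use the notation of Theorem~\ref{thm:CH}.
The space $V_j+V_k$ is the sum of all the summands of $W$ other than $U_{\{i\}}$.
If $\delta$ is the degree of $f$ in the variables of $U_{\{i\}}$, then
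$$\ord_{\sigma_i}\theta(ft^a)=a_i-\delta=\ord_{\mathfrak p_{\{j,k\}}}(f)-a_j-a_k.$$
Next, choose a basis of $W$ consisting of bases of the $U_J$, of $U_0\otimes\varepsilon_i$ and of $U_0\otimes\varepsilon_j$.
Apply $\theta$, and divide the images of the basis elements that lie in $V_i$ by $\beta_i$.
The result is a set of variables for $T$ over the discrete valuation ring $\kk[\sigma,\xi]_{(\beta_i)}$, since $\beta_j$, $\beta_k$ and $\sigma_1,\sigma_2,\sigma_3$ are units there.
Hence
$$\ord_{\beta_i}\theta(ft^a)=\ord_{\mathfrak p_{\{i\}}}(f)-a_i.$$
So $\theta(ft^a)\in T$ if and only if $a\in\NN^3$ and $f\in\mathfrak p_J^{a(J)}$ for all $J$ with one or two elements.
The condition for $J=[3]$ is automatic, and Theorem~\ref{thm:CH} concludes the proof.
\end{proof}

The \emph{$W$-grading} of $T$ gives degree one to $W$ and degree zero to $\sigma$ and $\xi$.
It is preserved by $G$ and is compatible with the total degree on $S$.

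\begin{lemma}\label{lem:covariants}
Let $E$ be a finite-dimensional representation of $G$.
Suppose that $U_0$ and all the $U_J$ have the same dimension $n$.
Then $M_E=(T\otimes E)^G$, with the $W$-grading, is a finitely generated $S$-module whose regularity is bounded independently of $n$.
\end{lemma}
\begin{proof}
Identify all eight spaces with one space $U$.
Then $S=\Sym(U\otimes\kk^{15})$ and $T=\Sym(U\otimes\kk^9)[\sigma,\xi]$, and the map $S\to T$ and the action of $G$ are functorial in $U$.
So $M_E$ is a module over the twisted commutative algebra $S$.

For each $U$, it is finitely generated over $T^G$ because $G$ is reductive, and hence over $S$ by Lemma~\ref{lem:invariants}.
By Cauchy's formula, only Schur functors with at most nine rows occur in $M_E$.
So a submodule of $M_E$ that agrees with $M_E$ for $U=\kk^9$ is all of $M_E$.
Thus $M_E$ is finitely generated over the twisted commutative algebra, and Theorem~\ref{thm:tools}(iii) applies.
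\end{proof}

\subsection{The regularity bound}

In the proof below, ``bounded'' means bounded in terms of $D$.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
For each variable $x\in P$, adjoin a variable $z$ of the same degree and apply the automorphism $x\mapsto x-z$.
Then $P$ contains no variable, and we replace it by its standardization.
Next, view the grading as an $\NN^3$-grading and adjoin one variable of each degree $\ee_i$.
These steps preserve $\reg(P)$ and $\MDeg(P)$, and they put us in Setup~\ref{setup} with $p=3$.
Removing the linear forms of $P$, we may compute $\reg(R)$ over $S=\Sym(V_1\oplus V_2\oplus V_3)$.

By Theorem~\ref{thm:main}(ii) and Remark~\ref{rem:algebraic}, we have $R=\kk[V_1t_1,V_2t_2,V_3t_3]\subset(B/Q)[t]$, where $B=\Sym(W)$ and $Q$ is a prime of bounded degree $e$ that contains no linear form.
We may assume $W=V_1+V_2+V_3$, since a linear projection does not increase the degree.
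Let $k\le e-1$ be the codimension of $Q$.

Choose a decomposition \eqref{eq:D4}.
Enlarge its eight spaces to a common dimension by adding new variables to $B$, and extend $Q$.
The old rings $S$ and $R$ are the parts of degree zero in the new variables, so the old minimal resolution is a strand of the new one.
Hence this step does not decrease the regularity, and we may assume the hypothesis of Lemma~\ref{lem:covariants}.

Let $\widetilde Q=\theta(Q)T'\cap T$.
By \eqref{eq:iso}, the quotient $T'/\theta(Q)T'$ is the domain $(B/Q)[t^{\pm1}]\otimes O$.
It follows that $\widetilde Q$ is a $G$-stable prime of codimension $k$ that is homogeneous for the $W$-grading.
It contains no variable, because $Q$ contains no linear form.
Since $G$ is linearly reductive, Lemma~\ref{lem:invariants} gives
$$(T/\widetilde Q)^G\cong R.$$

We now bound the resolution of $T/\widetilde Q$.
Give weight $1$ to the variables $\sigma$ and $\xi$, weight $4$ to $U_0\otimes\kk^2$, and weights $6$, $3$, $1$ to $U_J$ for $|J|=1,2,3$, respectively.
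Then $\theta(W)$ is homogeneous of weight $7$, so $\widetilde Q$ is homogeneous.
The variety of $Q$ is cut out set-theoretically by forms of degree $e$.
So $Q$ is a minimal prime of an ideal generated by $k$ forms $f_1,\ldots,f_k$ of degree $e$.
Then $\widetilde Q$ is a minimal prime of the ideal generated by the elements $(\sigma_1\sigma_2\sigma_3)^e\theta(f_j)\in T$, which have weight $10e$.

The standardization of $\widetilde Q$ is thus a prime of codimension $k$ that is minimal over $k$ forms of degree $10e$.
By B\'ezout's theorem \cite[Example 12.3.1]{Fulton}, its degree is at most $(10e)^k$.
It contains at most $k$ independent linear forms.
So parts (i) and (ii) of Theorem~\ref{thm:tools} show that all the modules $E_j=\Tor_j^T(T/\widetilde Q,\kk)$ are concentrated in weights at most some bounded number $\delta$.

Computing $E_j$ with the Koszul complex, we see that each of its irreducible $G$-summands occurs in a tensor product of at most $\delta$ copies of the space of variables of $T$.
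These summands therefore belong to a finite set $\Sigma$ of representations that depends only on $\delta$, and their $W$-degrees lie between $0$ and $\delta$.

The minimal free resolution of $T/\widetilde Q$ can be chosen $G$-equivariant, with terms $T\otimes E_j$.
Taking invariants gives a finite resolution of $R$ by direct sums of modules $M_E(-i)$, with $E\in\Sigma$ and $0\le i\le\delta$.
Hence
$$\reg(R)\le\delta+\max_{E\in\Sigma}\reg(M_E),$$
and this is bounded by Lemma~\ref{lem:covariants}.
\end{proof}

\section{Examples with multidegrees at most two}\label{sec:examples}

We finish with the examples for parts (ii) and (iii) of Theorem~\ref{C}.
The field $\kk$ is algebraically closed of any characteristic.
In both examples $X$ has a quadric as a linear model, so $\MDeg(X)\le2$ by Lemma~\ref{lem:easy}.
Adding factors $\PP^0$ gives examples for all larger $p$.

\begin{proposition}\label{prop:depth}
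For every $n\ge2$, there is a variety $X\subset\PP^n\times\PP^n$ with all multidegrees equal to $2$ whose coordinate ring satisfies $\dim(R)-\depth(R)\ge n-1$.
\end{proposition}
\begin{proof}
Let $Z\subset\PP^{n+1}$ be a general quadric in the coordinates $u_1,\ldots,u_n,x,y$, and let $X$ be its image under $\pi=((u:x),(u:y))$.
The quadric misses the two centers of projection, so $\pi:Z\to X$ is a finite morphism.
The line $u=0$ meets $Z$ in two points, and both map to $o=((0:1),(0:1))$.
Away from this line, $\pi$ is an isomorphism onto $X\setminus\{o\}$.

So $\pi$ is birational, and all multidegrees of $X$ equal $2$.
Moreover, $\pi_*\OO_Z/\OO_X$ is nonzero and supported at $o$.
Since $Z$ is smooth of dimension $n\ge2$, the local ring $\OO_{X,o}$ has depth one and Cohen--Macaulay defect $n-1$.
A localization of $R$ has the same defect, and the defect does not increase under localization.
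\end{proof}

The second example encodes a matrix pencil in four subspaces.
The pencil has one scroll block and one nilpotent block, a combination known to produce determinantal ideals of large regularity \cite{NTV}.

\begin{proposition}\label{prop:four}
For every $N\ge2$, there is a standard $\NN^4$-graded prime $P$ with $\MDeg(P)\le2$ that has a minimal generator of degree at least $N$.
\end{proposition}
\begin{proof}
Let $W$ have basis $z_0,\ldots,z_{N+1},y_0,y_1,x_1,\ldots,x_N$, and set $B=\Sym(W)$.
Consider the matrix
$$
\begin{pmatrix}\varphi_0&\varphi_1&\cdots&\varphi_{N+1}\\ \psi_0&\psi_1&\cdots&\psi_{N+1}\end{pmatrix}
=\begin{pmatrix}y_1&x_1&x_2&\cdots&x_N&0\\ y_0&0&x_1&\cdots&x_{N-1}&x_N\end{pmatrix}
$$
and the subspaces
$$V_1=\langle z_\alpha\rangle,\qquad V_2=\langle z_\alpha-\varphi_\alpha\rangle,\qquad V_3=\langle z_\alpha-\psi_\alpha\rangle,\qquad V_4=\langle y_0,y_1,x_1,\ldots,x_N\rangle,$$
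where $0\le\alpha\le N+1$.
We use the notation of Theorem~\ref{thm:CH}.
Let $q\in B_2$ be a general quadric.
It is irreducible, and $q\notin\mathfrak p_J$ whenever $V_J\ne W$.
Let $S=\Sym(V_1\oplus\cdots\oplus V_4)$, and let $P$ be the kernel of the map $S\to(B/(q))[t_1,\ldots,t_4]$ that sends $V_i$ to $V_it_i$.

The powers of $\mathfrak p_J$ are primary.
So Theorem~\ref{thm:CH} shows that the image of $P_a$ in $B$ is $qB\cap V^a=qM_a$, where
$$M_a=\{f\in B_{|a|-2}\mid f\in\mathfrak p_J^{a(J)}\text{ for all nonempty }J\text{ with }V_J\ne W\}.$$
Let $M=\bigoplus_{m\ge0}M_{(1,1,1,m)}$, a graded module over $\Sym(V_4)$.
If all generators of $P$ had degree less than $N$, then $M$ would be generated in degrees $m<N$.
We show that it is not.

An element $f$ of $M$ of degree $m$ is a form of degree $m+1$ in $\mathfrak p_{\{4\}}^m\cap\mathfrak p_{\{1\}}$.
So $f=\sum_\alpha z_\alpha g_\alpha$ with $g_\alpha\in\Sym^m(V_4)$.
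The conditions $f\in\mathfrak p_{\{2\}}$ and $f\in\mathfrak p_{\{3\}}$ read
\begin{equation}\label{eq:kernel}
y_1g_0+\sum_{j=1}^Nx_jg_j=0,\qquad y_0g_0+\sum_{j=1}^Nx_jg_{j+1}=0.
\end{equation}
The only other conditions are $f\in\mathfrak p_J^2$ for $J=\{1,2\},\{1,3\},\{2,3\}$.
These three ideals contain $y_1$, $y_0$ and $y_0-y_1$, respectively.
Hence any solution of \eqref{eq:kernel} lies in $M$ after multiplication by $y_0y_1(y_0-y_1)$.

Give weight one to $x_1,\ldots,x_N,z_1,\ldots,z_{N+1}$ and weight zero to $y_0,y_1,z_0$.
All the $V_i$ are graded by weight, and so is $M$.
By \eqref{eq:kernel}, $M$ has no nonzero element of weight zero.
In weight one, we have $g_0=\sum_jx_jh_j$, where the $h_j$ and $g_1,\ldots,g_{N+1}$ lie in $\kk[y_0,y_1]$.
Then \eqref{eq:kernel} becomes
$$g_j=-y_1h_j\quad\text{and}\quad g_{j+1}=-y_0h_j\qquad(1\le j\le N).$$
The solutions are given by $h_j=y_0^{j-1}y_1^{N-j}h$ with $h\in\kk[y_0,y_1]$, and they have $m=N+\deg(h)$.

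So the weight one part of $M$ is nonzero and lives in degrees $m\ge N$.
Since the weight zero part vanishes, a nonzero element of weight one and least degree is a minimal generator of $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} C.~Aholt, B.~Sturmfels, and R.~Thomas, \emph{A Hilbert scheme in computer vision}, Canad. J. Math. \textbf{65} (2013), 961--988.

\bibitem{AH} T.~Ananyan and M.~Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. \textbf{33} (2020), 291--309.

\bibitem{BV} W.~Barth and A.~Van de Ven, \emph{A decomposability criterion for algebraic $2$-bundles on projective spaces}, Invent. Math. \textbf{25} (1974), 91--106.

\bibitem{BH} P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2) \textbf{192} (2020), 821--891.

\bibitem{Brion} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Commutative algebra (Grenoble/Lyon, 2001), Contemp. Math., vol.~331, Amer. Math. Soc., 2003, pp.~13--23.

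\bibitem{CCC} A.~Caminata, Y.~Cid-Ruiz, and A.~Conca, \emph{Multidegrees, prime ideals, and non-standard gradings}, Adv. Math. \textbf{435} (2023), 109361.

\bibitem{CCLMZ} F.~Castillo, Y.~Cid-Ruiz, B.~Li, J.~Monta\~no, and N.~Zhang, \emph{When are multidegrees positive?}, Adv. Math. \textbf{374} (2020), 107382.

\bibitem{CCMPV} G.~Caviglia, M.~Chardin, J.~McCullough, I.~Peeva, and M.~Varbaro, \emph{Regularity of prime ideals}, Math. Z. \textbf{291} (2019), 421--435.

\bibitem{CLM} G.~Caviglia, Y.~Liang, and C.~Meng, \emph{Explicit Stillman bounds for all degrees}, arXiv:2507.19617.

\bibitem{CDG} A.~Conca, E.~De Negri, and E.~Gorla, \emph{Cartwright--Sturmfels ideals associated to graphs and linear spaces}, J. Comb. Algebra \textbf{2} (2018), 231--257.

\bibitem{CH} A.~Conca and J.~Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. \textbf{54} (2003), 137--152.

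\bibitem{EH} D.~Eisenbud and J.~Harris, \emph{On varieties of minimal degree (a centennial account)}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math., vol.~46, Amer. Math. Soc., 1987, pp.~3--13.

\bibitem{ESS} D.~Erman, S.~V.~Sam, and A.~Snowden, \emph{Strength and Hartshorne's conjecture in high degree}, Math. Z. \textbf{297} (2021), 1467--1471.

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Gabriel} P.~Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math. \textbf{6} (1972), 71--103.

\bibitem{HX} J.~Hu and J.~Xiao, \emph{Numerical characterization of the hard Lefschetz classes of dimension two, I}, preprint, 2023.

\bibitem{HHMWW} D.~Huang, J.~Huh, M.~Micha{\l}ek, B.~Wang, and S.~Wang, \emph{Realizations of homology classes and projection areas}, arXiv:2505.08881.

\bibitem{Huh} J.~Huh, \emph{Volume polynomials}, arXiv:2601.13249.

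\bibitem{Jouanolou} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math., vol.~42, Birkh\"auser, 1983.

\bibitem{Larson} M.~Larson, \emph{F-rationality of multiplicity-free subvarieties}, arXiv:2608.16999.

\bibitem{Li} B.~Li, \emph{Images of rational maps of projective spaces}, Int. Math. Res. Not. (2018), no.~13, 4190--4228.

\bibitem{MP} J.~McCullough and I.~Peeva, \emph{Counterexamples to the Eisenbud--Goto regularity conjecture}, J. Amer. Math. Soc. \textbf{31} (2018), 473--496.

\bibitem{Narayanan} H.~Narayanan, \emph{The principal lattice of partitions of a submodular function}, Linear Algebra Appl. \textbf{144} (1991), 179--216.

\bibitem{NTV} H.~D.~Nguyen, P.~D.~Thieu, and T.~Vu, \emph{Koszul determinantal rings and $2\times e$ matrices of linear forms}, Michigan Math. J. \textbf{64} (2015), 349--381.

\bibitem{SS1} S.~V.~Sam and A.~Snowden, \emph{GL-equivariant modules over polynomial rings in infinitely many variables. II}, Forum Math. Sigma \textbf{7} (2019), e5.

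\bibitem{SS2} S.~V.~Sam and A.~Snowden, \emph{Regularity bounds for twisted commutative algebras}, Bull. Lond. Math. Soc. \textbf{52} (2020), 303--315.

\bibitem{Schrijver} A.~Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Springer, 2003.

\bibitem{SvH} Y.~Shenfeld and R.~van Handel, \emph{The extremals of the Alexandrov--Fenchel inequality for convex polytopes}, Acta Math. \textbf{231} (2023), 89--204.

\bibitem{Weil} A.~Weil, \emph{Sur les crit\`eres d'\'equivalence en g\'eom\'etrie alg\'ebrique}, Math. Ann. \textbf{128} (1954), 95--127.

\end{thebibliography}

\end{document}
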